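\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Es}{\mathbb E_\star}
\newcommand{\e}{\mathbf e}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textbf{Step #1} (#2):}

\title[Sharp flocking conditions for the KMT model]{Sharp moment conditions for exponential flocking in the kinetic Motsch--Tadmor model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q83, 35B40, 92D50}
\keywords{kinetic Motsch--Tadmor model, noncompact support, fat tail, infinite mean}

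\begin{document}

\begin{abstract}
We determine when finite moments force exponential flocking in the kinetic Motsch--Tadmor (KMT) model. Let $\phi$ be a positive, non-increasing, Lipschitz communication weight, and let $0<q\le p<\infty$. We prove that every probability measure with finite $q$-th spatial moment and finite $p$-th velocity moment has a global, exponentially flocking Lagrangian solution if and only if
\[
\int_0^\infty\phi(r)\di r=\infty\qquad\text{and}\qquad r^{-q}\lesssim\phi(r)\lesssim r^{p-1}\quad(r\ge1).
\]
In that case all Lagrangian solutions flock. For $\phi(r)=(1+r)^{-\beta}$, $0\le\beta\le1$, and $q=p$, this replaces the condition $p\ge2$ of Ha and Wang by the optimal condition $p\ge\max\{\beta,1-\beta\}$, which admits velocities with infinite mean. We also prove exponential flocking for every continuous non-increasing fat-tailed weight, under a matching tail condition on the datum.
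\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A population flocks when its members approach a common velocity while staying together. In the Cucker--Smale (CS) model \cite{CS}, this is driven by a weighted sum of relative velocities. Motsch and Tadmor \cite{MT} divided that sum by the total weight seen by each agent:
\begin{equation}\label{A-1}
\dot x_i=v_i,\qquad
\dot v_i=\kappa\,\frac{\sum_j m_j\phi(|x_i-x_j|)(v_j-v_i)}{\sum_j m_j\phi(|x_i-x_j|)} .
\end{equation}
Here $\kappa>0$, and the $m_j$ are the masses. The corresponding kinetic equation, for probability measures $\mu_t$ in $z=(x,v)\in\R^{2d}$, is
\begin{equation}\label{A-2}
\begin{cases}
\partial_t\mu_t+v\cdot\nabla_x\mu_t+\kappa\nabla_v\cdot\bigl((\bar v_{\mu_t}(x)-v)\mu_t\bigr)=0,\\[4pt]
\displaystyle\bar v_\mu(x):=\frac{\int\phi(|x-x_\star|)v_\star\,\mu(\di z_\star)}{\int\phi(|x-x_\star|)\,\mu(\di z_\star)} .
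\end{cases}
\end{equation}
Throughout, $\phi:[0,\infty)\to(0,1]$ is continuous and non-increasing with $\phi(0)=1$, and $\Phi(r):=\int_0^r\phi$. We call $\phi$ \emph{fat-tailed} if $\Phi(\infty)=\infty$.

For compactly supported data, a fat tail gives exponential flocking; see \cite{MT,Tan}, and \cite{Sh} for rough weights. Limit profiles and propagation of chaos for weights bounded below are studied in \cite{KRT}. Without compact support, the diameters used in these works are infinite. Ha and Wang \cite{HW} overcame this for data with moments of order $p\ge2$ and for a class of weights modelled on $(1+r)^{-\beta}$, $0\le\beta\le1$. Their exponential rate is a feature of the normalization: for the kinetic CS model, Markou \cite{Ma} showed that alignment may be only stretched-exponential even when the data have exponential tails. This leaves two questions.
\begin{itemize}
\item (Q1): For exactly which weights and moment orders do all data flock exponentially?
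\item (Q2): Does an arbitrary fat-tailed weight align sufficiently localized noncompact data exponentially?
\end{itemize}

To answer them, fix $0<q\le p<\infty$ and set
\begin{equation}\label{A-3}
\sigma:=q/p,\qquad \omega(z):=\max\{1,|x|^\sigma,|v|\},\qquad \rho(z):=\omega(z)^{1/\sigma}.
\end{equation}
Thus $|x|\le\rho$, $|v|\le\omega\le\rho$, and $\omega^p=\rho^q=\max\{1,|x|^q,|v|^p\}$. Let $\mathcal P_{q,p}$ be the set of probability measures on $\R^{2d}$ for which $\omega^p$ is integrable. We view the particle trajectory $(X(t),V(t))$ as a random path whose initial value $z$ has law $\mu_0$ (see Definition~\ref{D2.1}). A star denotes an independent copy, and
\[
\mathcal X_q(t):=\bigl(\E\Es|X-X_\star|^q\bigr)^{1/q},\qquad
\mathcal V_p(t):=\bigl(\E\Es|V-V_\star|^p\bigr)^{1/p}.
\]

\begin{definition}\label{D1.1}
A solution exhibits \emph{exponential pointwise flocking} if there are constants $C,\lambda>0$, a constant vector $v_\infty$ and a random vector $X_\infty$ such that, almost surely,
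\begin{equation}\label{A-4}
|V(t)-v_\infty|+|X(t)-tv_\infty-X_\infty|\le Ce^{-\lambda t}\omega(z),\qquad t\ge0 .
\end{equation}
\end{definition}

For $\mu_0\in\mathcal P_{q,p}$, the estimate \eqref{A-4} implies
\begin{equation}\label{A-5}
\sup_{t\ge0}\mathcal X_q(t)<\infty,\qquad \mathcal V_p(t)\le C'e^{-\lambda t}.
\end{equation}
When $q=p$, this is the exponential weak moment flocking of \cite{HW}.

For (Q1), Theorem~\ref{T3.1} gives a necessary and sufficient condition: $\phi$ is fat-tailed and $r^{-q}\lesssim\phi(r)\lesssim r^{p-1}$. For (Q2), Theorem~\ref{T3.2} gives a positive answer, with no doubling or Lipschitz assumption.

Two difficulties arise beyond the setting of \cite{HW}. First, $\bar v_{\mu_t}$ need not be bounded, so the splitting of the velocity into a damped initial value and a bounded remainder is not available. We instead enclose the velocities in balls whose radii depend on the initial label. We combine the effective-region and common-mass idea of \cite{HW} with a drift estimate for the tail, as in the proof of Harris' theorem by Hairer and Mattingly \cite{HM}. A discrete form of the Ha--Liu Lyapunov argument \cite{HL} closes the estimates. Markov-chain methods were applied to the particle model earlier by Cotil \cite{Co}.

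Second, for $p<1$ the force need not even be defined at $t=0$. However, a fast particle spends little time near any other particle. We show that its impulse is controlled by the $p$-th power of the size and total variation of its velocity (Lemma~\ref{L4.1}).

Section~\ref{sec:2} fixes the notion of solution and recalls the result of \cite{HW}. Section~\ref{sec:3} states the main results. Sections~\ref{sec:4}, \ref{sec:5} and \ref{sec:6} prove flocking, existence and necessity, respectively. Section~\ref{sec:7} lists what remains open.

\section{Preliminaries}\label{sec:2}

\subsection{Lagrangian solutions}
Let $(\Omega,\mathbb P)$ be a probability space, whose points we call labels, and let $(X,V)$ be a random element of $C([0,\infty);\R^{2d})$. We write $z=(x,v)$ for its initial value, and $\omega,\rho$ for $\omega(z),\rho(z)$. Starred quantities are evaluated at a second label, over which $\Es$ integrates. Set
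\[
Z:=\Es\phi(|X-X_\star|)\in(0,1],\qquad k:=\frac{\phi(|X-X_\star|)}{Z},\qquad\text{so that}\quad\Es k=1 .
\]
Given $T$, choose $R_T$ with $\mathbb P(\sup_{[0,T]}|X|\le R_T)\ge\frac12$. Then
\begin{equation}\label{B-1}
Z\ge\tfrac12\phi(|X|+R_T)\quad\text{on }[0,T].
\end{equation}

\begin{definition}\label{D2.1}
We call $(X,V)$ a (global) \emph{Lagrangian solution} with datum $\mu_0$ if $z$ has law $\mu_0$ and the following hold.
\begin{enumerate}
\item Almost surely, the path is locally absolutely continuous, $\Es[k|V_\star-V|]$ is locally integrable in time, and
\begin{equation}\label{B-2}
\dot X=V,\qquad \dot V=\kappa\,\Es[k(V_\star-V)]\qquad\text{for a.e. }t.
\end{equation}
\item For each $T$ there is a bounded function $\varsigma_T$ with $\varsigma_T(0+)=0$ such that, almost surely,
\begin{equation}\label{B-3}
\int_s^t|\dot V|\di\tau\le\varsigma_T(t-s)\,\omega,\qquad 0\le s<t\le T .
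\end{equation}
\end{enumerate}
\end{definition}

Characteristic flows correspond to $(\Omega,\mathbb P)=(\R^{2d},\mu_0)$. General label spaces allow for non-unique characteristics, as in \cite{AC,Sh}. Condition \eqref{B-3} is a weighted counterpart of the requirement in \cite{HW} that the remainder be continuous with values in $L^\infty$. For $p\ge1$ it follows from a moment bound.

\begin{lemma}\label{L2.1}
Suppose that $p\ge1$ and $\phi(r)\ge c(1+r)^{-q}$ with $c>0$. If $(X,V)$ satisfies Definition~\ref{D2.1}(1) and $\E|V(t)|^p$ is locally bounded, then \eqref{B-3} holds.
\end{lemma}
\begin{proof}
By Jensen's inequality and \eqref{B-1}, on $[0,T]$ we have
\[
\Es[k|V_\star|]\le\bigl(\E|V|^p/Z\bigr)^{1/p}\le C_T(1+|X|)^\sigma\le C_T(\omega+|X-x|).
\]
Gr\"onwall's inequality gives $|X-x|+|V|\le C_T\omega$, and hence $|\dot V|\le C_T\omega$.
\end{proof}

\subsection{Previous results}
In \cite{HW}, a weight is called \emph{$\alpha$-moderate} if $\log\phi$ is Lipschitz and
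\[
\sup_{r\ge0}\frac{\phi(r)}{\phi(r+s)}\le C_\phi(1+s)^\alpha\quad(s\ge0),\qquad
\inf_{r\ge0}\frac{\phi(3r/2)}{\phi(r)}>0 .
\]
We quote the following for comparison only.

\begin{proposition}[{\cite[Proposition 3.1 and Theorem 3.2]{HW}}]\label{P2.1}
Let $\phi$ be $\alpha$-moderate with $\alpha\in[0,1]$, let $p\ge2$, and let $\mu_0\in\mathcal P_{p,p}$. There is a unique characteristic flow for which $V(t)-e^{-\kappa t}v$ is continuous with values in $L^\infty(\mu_0)$. It satisfies \eqref{A-5} with $q=p$, and the oscillation of $V(t)-e^{-\kappa t}v$ decays exponentially.
\end{proposition}

\section{Description of main results}\label{sec:3}

\subsection{A sharp criterion}
The first theorem answers (Q1).

\begin{theorem}\label{T3.1}
Suppose that $\phi$ is Lipschitz, $\kappa>0$, $d\ge1$ and $0<q\le p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi$ is fat-tailed, and there are $c,C>0$ such that
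\begin{equation}\label{C-1}
c\,r^{-q}\le\phi(r)\le C\,r^{p-1},\qquad r\ge1 .
\end{equation}
\item[(b)] Every $\mu_0\in\mathcal P_{q,p}$ has a Lagrangian solution, and all its Lagrangian solutions exhibit exponential pointwise flocking.
\item[(c)] Every $\mu_0\in\mathcal P_{q,p}$ has at least one Lagrangian solution for which $\mathcal V_p$ decays exponentially.
\end{enumerate}
\end{theorem}

The rates in (b) and (c) may depend on $\mu_0$. The upper bound in \eqref{C-1} is automatic when $p\ge1$.

\begin{corollary}\label{C3.1}
For $\phi(r)=(1+r)^{-\beta}$ with $\beta\ge0$, statements (b) and (c) hold if and only if $\beta\le1$, $q\ge\beta$ and $p\ge1-\beta$. In particular, for $\beta\in[0,1]$, exponential weak moment flocking of order $p$ holds on all of $\mathcal P_{p,p}$ if and only if
\[
p\ge\max\{\beta,1-\beta\}.
\]
\end{corollary}

\subsection{Arbitrary fat-tailed weights}
The second theorem answers (Q2). It requires no regularity of $\phi$ beyond continuity.

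\begin{theorem}\label{T3.2}
Suppose that $\phi$ is fat-tailed, $p\ge\frac12$, $0<q\le p$, and $\phi(r)=O(r^{p-1})$ as $r\to\infty$. Let $\mu_0$ be a probability measure such that, for every $K>0$,
\begin{equation}\label{C-2}
\int_{\{\rho>R\}}(\rho/R)^q\di\mu_0=o\bigl(\phi(KR)\bigr)\qquad\text{as }R\to\infty .
\end{equation}
Then:
\begin{enumerate}
\item Every Lagrangian solution with datum $\mu_0$ satisfies \eqref{A-4}, with $C$ and $\lambda$ depending only on $d,\kappa,\phi,p,q,\mu_0$.
\item A Lagrangian solution exists, and its time marginals solve \eqref{A-2} in the sense of distributions.
\end{enumerate}
\end{theorem}

The proof occupies Sections~\ref{sec:4} and \ref{sec:5} and has four steps.
\begin{itemize}
\item \textbf{Step A} (Passage estimate): we bound the time-integrated interaction of two arbitrary trajectories (Lemma~\ref{L4.1}).
\item \textbf{Step B} (Velocity envelope): a label-dependent bound on the velocity persists for one time step and then contracts (Lemmas~\ref{L4.2} and \ref{L4.3}).
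\item \textbf{Step C} (Scalar closure): the fat tail keeps the effective region bounded, so the envelope shrinks exponentially (Section~\ref{sec:4.3}).
\item \textbf{Step D} (Compactness): the estimates are uniform for particle approximations (Section~\ref{sec:5}).
\end{itemize}

\begin{remark}\label{R3.1}\leavevmode
\begin{enumerate}
\item An $\alpha$-moderate weight with $\alpha\le1$ satisfies $\phi(r)\ge C_\phi^{-1}(1+r)^{-\alpha}$. Hence (a) holds for all $p\ge1$ and $\alpha\le q\le p$. By Lemma~\ref{L2.1}, the flow in Proposition~\ref{P2.1} is a Lagrangian solution, so \eqref{A-4} applies to it.
\item Theorem~\ref{T3.2} with $q=p=1$ applies to every fat-tailed weight, provided that $\int|z|/\phi(K|z|)\di\mu_0<\infty$ for all $K$.
\item The weight $\phi(r)=[(1+r)\log(e+r)]^{-1}$ is not $\alpha$-moderate for any $\alpha\le1$. For it, (b) holds with $q=p$ exactly when $p>1$.
\item The Cauchy distribution on $\R^{2d}$ flocks exponentially for $(1+r)^{-\beta}$, $0<\beta<1$, although it has no mean velocity. For $\frac12<\beta\le1$, taking $q=p=\frac12$ in Theorem~\ref{T3.2} shows that $\mu_0(|z|>R)=o(R^{-\beta})$ suffices.
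\item Nothing is lost by assuming $q\le p$. If (a) fails for $q=p$, the counterexample in Section~\ref{sec:6} is supported in $\{x=0\}$.
\end{enumerate}
\end{remark}

\section{Exponential pointwise flocking}\label{sec:4}

In this section we prove Theorem~\ref{T3.2}(1). Rescaling time and velocity replaces $\omega$ and $\rho$ by comparable weights, which preserves \eqref{C-2} and $\mathcal P_{q,p}$. We therefore take $\kappa=1$ from now on. If $p>1$, replacing $(q,p)$ by $(\sigma,1)$ leaves $\omega$ and $\rho$ unchanged and preserves the hypotheses. In Sections~\ref{sec:4} and \ref{sec:5} we may thus assume
\[
\tfrac12\le p\le1,\qquad 0<q\le p,\qquad \Phi(r)\le C_\Phi r^p\quad(r\ge0).
\]
Inequalities involving labels are understood almost surely.

\subsection{The passage estimate}
The next lemma is an elementary relative of the results of \cite{CJS,GG} on absolute continuity of roots of smooth functions.

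\begin{lemma}\label{L4.1}
Suppose that $p\in[\frac12,1]$ and $\Phi(r)\le C_\Phi r^p$ for $r\ge0$, and put $C_0:=2dC_\Phi$. For $I=[s,t]$ and $Y\in W^{2,1}(I;\R^d)$,
\[
\int_I\phi(|Y|)\,|\dot Y|\di\tau\le C_0|I|^p\Bigl(|\dot Y(s)|+\int_I|\ddot Y|\di\tau\Bigr)^p .
\]
\end{lemma}
\begin{proof}
Since $\phi(|Y|)|\dot Y|\le\sum_i\phi(|Y_i|)|\dot Y_i|$, it suffices to treat $d=1$. Let $J_j$ be the components of the relatively open set $\{\dot Y\ne0\}\subset I$, and let $a_j:=\sup_{J_j}|\dot Y|$. Unless $s\in J_j$, the function $\dot Y$ vanishes at the left endpoint of $J_j$. Hence
\[
\sum_ja_j\le N:=|\dot Y(s)|+\int_I|\ddot Y|\di\tau .
\]
On $J_j$ the function $Y$ is monotone, and its image has length at most $|J_j|a_j$. The integral over $J_j$ is therefore at most $2\Phi(|J_j|a_j)\le2C_\Phi(|J_j|a_j)^p$. Since $2p\ge1$, the Cauchy--Schwarz inequality gives
\[
\sum_j(|J_j|a_j)^p\le\Bigl(\sum_j\sqrt{|J_j|a_j}\Bigr)^{2p}\le(|I|N)^p. \qedhere
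\]
\end{proof}

\subsection{The velocity envelope over one time step}
Fix $K:=10^4$ and $\varepsilon:=[100(2+8C_0)]^{-1}$. By \eqref{C-2}, applied at radius $\varepsilon^{1/q}R$, there is $S_0\ge1$ such that
\begin{equation}\label{D-1}
\mu_0(\rho\le S_0)\ge\frac12,\qquad
\int_{\{\rho^q>\varepsilon R^q\}}(\rho/R)^q\di\mu_0\le\frac\varepsilon2\,\phi(2KR)\quad(R\ge S_0).
\end{equation}
This is all that the present section uses about $\mu_0$. Set
\[
\ell:=1600\,S_0^\sigma,\qquad w_S:=\max\{1,\rho/S\}^q,\qquad \Theta(y):=\max\{y,y^{1/p}\}.
\]
The ratio $\Theta(y)/y$ is non-decreasing and equals $1$ on $(0,1]$. For $\theta\in[0,1]$ and $y,y'\ge0$,
\begin{equation}\label{D-2}
\theta^2\Theta(y)\le\Theta(\theta y)\le\theta\,\Theta(y),\qquad \Theta(y)+y'\le\Theta(y+y').
\end{equation}

\begin{lemma}[Persistence]\label{L4.2}
Let $(X,V)$ be a Lagrangian solution, and let $I=[t_0,t_1]$ have length at most $\frac14$. Let $S\ge S_0$, $D\in[0,1]$, $B\in(0,1]$, $m\in\R^d$ and $c:I\to\R^d$ be independent of the label. Put $W:=(V-m)/\ell$ and $y:=Bw_S$, and suppose that
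\begin{equation}\label{D-3}
|W(t_0)|\le D+\Theta(y),\qquad \sup_I|X-c|\le K\max\{S,\rho\}.
\end{equation}
Then
\begin{gather}
\sup_I|W|\le D+2\Theta(y),\qquad \int_I|\dot W|\di t\le4\bigl(1+\Theta(y)\bigr),\label{D-4}\\
\mathcal R:=\int_I\Es\bigl[k\,(|W_\star|-D)_+\bigr]\di t\le\frac B2+\frac{\Theta(y)}{50}.\label{D-5}
\end{gather}
\end{lemma}
\begin{proof}
Let $N:=|W(t_0)|+\int_I|\dot W|\di t$, and let $A\ge1$ be the least constant such that, almost surely,
\begin{equation}\label{D-6}
\sup_I|W|\le D+A\,\Theta(y),\qquad N\le2A\bigl(1+\Theta(y)\bigr).
\end{equation}
It is finite by \eqref{B-3}, because $\Theta(y)\ge B^{1/p}S^{-\sigma}\omega$.

\step{A}{Size of the tail} Fix a label and put $R:=\max\{S,\rho\}$, so that $y=B(R/S)^q$. The labels with $\rho_\star\le S$ have mass at least $\frac12$ and lie within distance $2KR$ of $X$. Hence
\begin{equation}\label{D-7}
Z\ge\tfrac12\phi(2KR)\quad\text{on }I .
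\end{equation}
Let $\mathcal T$ be the set of starred labels with $y_\star>\max\{B,\varepsilon y\}$. On $\mathcal T$ we have $y_\star=y(\rho_\star/R)^q$ and $\rho_\star^q>\varepsilon R^q$. Thus \eqref{D-1} gives
\begin{equation}\label{D-8}
\frac{2}{\phi(2KR)}\,\Es[y_\star\mathbf 1_{\mathcal T}]\le\varepsilon y .
\end{equation}

\step{B}{Impulse of the tail} We claim that, on $\mathcal T$,
\begin{equation}\label{D-9}
\int_I\phi(|X-X_\star|)(|W_\star|-D)_+\di t\le(1+8C_0)A\,y_\star\frac{\Theta(y)}y .
\end{equation}
If $y_\star\le\max\{1,y\}$, then $\Theta(y_\star)\le y_\star\Theta(y)/y$, and \eqref{D-9} follows from \eqref{D-6}. If $y_\star>\max\{1,y\}$, we use
\[
(|W_\star|-D)_+\le|W_\star-W|+A\,\Theta(y)\le|W_\star-W|+A\,y_\star\frac{\Theta(y)}y .
\]
In this case $N$ and $N_\star$ are both at most $4Ay_\star^{1/p}$. Lemma~\ref{L4.1} with $Y=X-X_\star$ yields
\[
\int_I\phi(|X-X_\star|)|W_\star-W|\di t\le C_0\ell^{p-1}(N+N_\star)^p\le8C_0A\,y_\star .
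\]
Since $\Theta(y)/y\ge1$, the claim follows.

\step{C}{Absorption} Outside $\mathcal T$, we have $(|W_\star|-D)_+\le A(B+\varepsilon\Theta(y))$ by \eqref{D-2} and \eqref{D-6}. We use $\Es k=1$ on this set and \eqref{D-7}--\eqref{D-9} on $\mathcal T$. As $B\le\Theta(y)$, we obtain
\begin{equation}\label{D-10}
\mathcal R\le\frac{AB}4+(2+8C_0)\varepsilon A\,\Theta(y)=\frac{AB}4+\frac{A\,\Theta(y)}{100}\le\frac A2\Theta(y).
\end{equation}
Now $\dot W=-W+\Es[kW_\star]$ and $|W_\star|\le D+(|W_\star|-D)_+$. Variation of constants gives
\begin{equation}\label{D-11}
|W(t)|\le D+e^{-(t-t_0)}\Theta(y)+\mathcal R,\qquad t\in I,
\end{equation}
while direct integration gives
\[
N\le D+\Theta(y)+\tfrac14\bigl(2D+A\,\Theta(y)\bigr)+\mathcal R\le(2+A)\bigl(1+\Theta(y)\bigr).
\]
So \eqref{D-6} holds with $1+A/2$ in place of $A$. By minimality, $A\le2$. The assertions now follow from \eqref{D-6} and \eqref{D-10}.
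\end{proof}

Next, set $K_1:=2K\cdot200^{1/q}$ and $\eta(S):=\frac1{10}\phi(K_1S)$.

\begin{lemma}[Contraction]\label{L4.3}
In the setting of Lemma~\ref{L4.2}, suppose that $t_1-t_0=\frac14$, and write $\eta=\eta(S)$. Then there is $m'\in\R^d$ with $|m'-m|\le\ell(D+2B)$ and
\[
\frac{|V(t_1)-m'|}{\ell}\le(1-\eta)D+B+\Theta\Bigl(\bigl(\tfrac9{10}B+\tfrac1{100}\eta D\bigr)w_S\Bigr).
\]
\end{lemma}
\begin{proof}
Let $G:=\{\rho\le S\}$ and define
\[
\chi:=\frac{\eta\,\mathbf 1_G}{(1-e^{-1/4})\mathbb P(G)},\qquad
u:=\int_Ie^{-(t_1-t)}\,\E[\chi W(t)]\di t,\qquad m':=m+\ell u .
\]
Since $y=B$ on $G$, \eqref{D-4} gives $|u|\le\eta(D+2B)$. Since $1-e^{-1/4}>\frac15$, we also have $\chi\le\phi(K_1S)\mathbf 1_G$.

Suppose first that $w_S\le200$. For starred labels in $G$ we have $|X-X_\star|\le K_1S$. As $Z\le1$, it follows that $k\ge\chi_\star$. From
\[
W(t_1)-u=e^{-1/4}W(t_0)+\int_Ie^{-(t_1-t)}\,\Es[(k-\chi_\star)W_\star]\di t
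\]
we deduce
\[
|W(t_1)-u|\le(1-\eta)D+e^{-1/4}\Theta(y)+\mathcal R .
\]
If $w_S>200$, then \eqref{D-11} and the bound on $u$ give the same inequality with the additional term
\[
2\eta D+2\eta B\le\tfrac1{100}\eta Dw_S+\tfrac15B .
\]
We insert \eqref{D-5} and use $e^{-1/4}+\frac1{50}\le(\frac9{10})^2$. In both cases,
\[
|W(t_1)-u|\le(1-\eta)D+B+\bigl(\tfrac9{10}\bigr)^2\Theta(y)+\tfrac1{100}\eta Dw_S .
\]
The lemma follows from \eqref{D-2}.
\end{proof}

\subsection{Proof of Theorem~\ref{T3.2}(1)}\label{sec:4.3}\leavevmode

\step{A}{A scalar recursion} Starting from $D_0:=0$, $B_0:=\frac1{40}$ and $S_0$, define $\eta_n:=\eta(S_n)$ and
\begin{gather*}
D_{n+1}:=(1-\eta_n)D_n+B_n,\qquad
B_{n+1}:=\tfrac{19}{20}B_n+\tfrac1{80}\eta_nD_n,\\
S_{n+1}:=S_n+\tfrac1{20}S_0D_n .
\end{gather*}
The quantity $E_n:=D_n+40B_n$ satisfies
\[
E_0=1,\qquad E_{n+1}=E_n-B_n-\tfrac12\eta_nD_n .
\]
Hence $D_n,B_n\le1$, $\sum_nB_n\le1$ and $\sum_n\eta_nD_n\le2$. With $S_\infty:=\lim S_n$, monotonicity of $\phi$ gives
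\[
\int_{S_0}^{S_\infty}\phi(K_1s)\di s\le\sum_n10\,\eta_n(S_{n+1}-S_n)=\frac{S_0}2\sum_n\eta_nD_n\le S_0 .
\]
Since $\phi$ is fat-tailed, $S_\infty<\infty$. Consequently,
\begin{equation}\label{D-12}
E_n\le(1-\gamma)^n,\qquad \gamma:=\min\{\tfrac1{40},\tfrac12\eta(S_\infty)\}>0 .
\end{equation}

\step{B}{Propagation of the envelope} Let $I_n:=[\frac n4,\frac{n+1}4]$. We construct vectors $m_n$ such that \eqref{D-3} holds on $I_n$ with parameters $(S_n,D_n,B_n,m_n)$. The curve $c$ is the continuous one with $c(0)=0$ and $\dot c=m_n$ on $I_n$.

Take $m_0:=0$. The velocity condition in \eqref{D-3} holds at time $0$, because
\begin{equation}\label{D-13}
\ell\,\Theta(B_0w_{S_0})\ge\frac{\ell}{1600}\,w_{S_0}^{1/p}=\max\{S_0,\rho\}^\sigma\ge|v| .
\end{equation}
Assume that \eqref{D-3} holds on $I_j$ for all $j<n$, and that the velocity condition holds at time $n/4$. By \eqref{B-3}, the function
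\[
F(t):=\operatorname*{ess\,sup}_{\Omega}\frac{|X(t)-c(t)|}{\max\{S_n,\rho\}}
\]
is continuous on $I_n$. Let $t\in I_n$, and suppose that either $t=n/4$ or $F\le K$ on $[n/4,t]$. Then \eqref{D-4} is available up to time $t$. Using $\Theta(B_jw_{S_j})\le B_jw_{S_0}^{1/p}$ and the identity in \eqref{D-13}, we find
\begin{align*}
|X(t)-c(t)|&\le|x|+\frac\ell4\sum_{j\le n}\bigl(D_j+2B_jw_{S_0}^{1/p}\bigr)\\
&\le\rho+8000(S_{n+1}-S_0)+800\max\{S_0,\rho\}\le8801\max\{S_n,\rho\}.
\end{align*}
Since $8801<K$, continuity shows that $F\le K$ on all of $I_n$. Thus \eqref{D-3} holds on $I_n$, and Lemma~\ref{L4.3} provides $m_{n+1}$.

Since $S_{n+1}\le\frac{21}{20}S_n$ and $q\le1$, we have $w_{S_n}\le\frac{21}{20}w_{S_{n+1}}$. Moreover,
\[
\tfrac{21}{20}\bigl(\tfrac9{10}B_n+\tfrac1{100}\eta_nD_n\bigr)\le B_{n+1}.
\]
So the velocity condition holds at time $(n+1)/4$, which completes the induction.

\step{C}{Convergence} Since $w_{S_n}^{1/p}\le\omega$, Lemmas~\ref{L4.2} and \ref{L4.3} give
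\[
\sup_{I_n}|V-m_n|\le\ell E_n\,\omega,\qquad |m_{n+1}-m_n|\le\ell E_n .
\]
By \eqref{D-12}, $m_n$ converges to some $v_\infty$, and $|V(t)-v_\infty|\le Ce^{-4\gamma t}\omega$. Setting $X_\infty:=x+\int_0^\infty(V-v_\infty)\di t$, we obtain \eqref{A-4}. \qed

\medskip
For later use we record that, by the same proof together with \eqref{D-4} and \eqref{D-7},
\begin{equation}\label{D-14}
|V|\le C\omega,\qquad \int_{I_n}|\dot V|\di t\le C\omega,\qquad
Z\ge\tfrac12\phi\bigl(2K\max\{S_\infty,\rho\}\bigr).
\end{equation}
The constants $C$ and $S_\infty$ depend on $\mu_0$ only through $S_0$.

\section{Existence of Lagrangian solutions}\label{sec:5}

In this section we prove Theorem~\ref{T3.2}(2). Note that \eqref{C-2} implies $\mu_0\in\mathcal P_{q,p}$.

\step{A}{Particle approximation} Let $\pi_n$ round each coordinate of $z$ towards zero to the grid $n^{-1}\mathbb Z\cap[-n,n]$. Then $\pi_nz\to z$ and $\rho(\pi_nz)\le\rho(z)$. Hence the finitely supported measures $(\pi_n)_\#\mu_0$ satisfy \eqref{D-1} with the same $S_0$. The right-hand side of \eqref{A-1} is continuous and grows at most linearly. Peano's theorem therefore gives global Lagrangian solutions $(X^n,V^n)$ with these data. They satisfy \eqref{D-14} uniformly in $n$.

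\step{B}{Equicontinuity} We drop the index $n$ in this step. For $0\le s<t\le T$ and $R\ge\rho$, Lemma~\ref{L4.1} and \eqref{D-14} yield
\begin{equation}\label{E-1}
\int_s^t\Es\bigl[\phi(|X-X_\star|)|V_\star-V|\mathbf 1_{\{\rho_\star>R\}}\bigr]\di\tau
\le C_T(t-s)^p\int_{\{\rho>R\}}\rho^q\di\mu_0 .
\end{equation}
Take $R=\max\{S_\infty,\rho\}$. By \eqref{D-1} and \eqref{D-14}, the last integral is at most $R^q\inf_\tau Z$. For $\rho_\star\le R$ we have $|V_\star-V|\le CR^\sigma$. Since $R^q\le R^\sigma\le S_\infty\omega$, we conclude that
\begin{equation}\label{E-2}
\int_s^t|\dot V|\di\tau\le C_T(t-s)^p\,\omega .
\end{equation}

\step{C}{Passage to the limit} By \eqref{E-2} and the Arzel\`a--Ascoli theorem, the laws of $(X^n,V^n)$ are tight in $C([0,\infty);\R^{2d})$. By the theorems of Prokhorov and Skorokhod, a subsequence can be realized on one probability space so that it converges almost surely, locally uniformly, to some $(X,V)$. The limit has initial law $\mu_0$.

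Fix a label for which this convergence holds. Then $Z^n\to Z$ at each time, and the $Z^n$ have a common positive lower bound by \eqref{D-14}. Let $R\ge\sup_n\rho(z^n)$, and let $\psi:\R^{2d}\to[0,1]$ be continuous, equal to $1$ on $\{\rho\le R\}$ and to $0$ on $\{\rho\ge2R\}$. Split
\[
\Es\bigl[\phi(|X^n-X^n_\star|)(V^n_\star-V^n)\bigr]
\]
by inserting the factors $\psi(z^n_\star)$ and $1-\psi(z^n_\star)$. The first part converges boundedly at each time. By \eqref{E-1}, the absolute integral of the second part over labels and $[0,T]$ is at most $C_T\int_{\{\rho>R\}}\rho^q\di\mu_0$. Fatou's lemma gives the same bound for the limit.

Letting $n\to\infty$ and then $R\to\infty$, we see that $\Es[k|V_\star-V|]\in L^1(0,T)$ and that $\dot V^n\to\Es[k(V_\star-V)]$ in $L^1(0,T)$. Hence \eqref{B-2} and \eqref{E-2} hold for $(X,V)$, which is a Lagrangian solution.

\step{D}{Weak formulation} Let $\mu_t$ be the law of $(X(t),V(t))$, and fix $R>0$. The weight $\phi((r-R)_+)$ also satisfies the hypothesis of Lemma~\ref{L4.1}. Bounding the denominator of $\bar v_{\mu_t}$ as in \eqref{B-1}, we get
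\[
\int_0^T\sup_{|x|\le R}|\bar v_{\mu_t}(x)|\di t
\le C\,\E\int_0^T\phi\bigl((|X|-R)_+\bigr)|V|\di t\le C\,\E\,\omega^p<\infty .
\]
For $\zeta\in C_c^1([0,\infty)\times\R^{2d})$, we may therefore integrate the chain rule for $\zeta(t,X,V)$ over time and labels. This is the weak form of \eqref{A-2}. \qed

\section{Necessity of the conditions}\label{sec:6}

In this section $\phi$ is Lipschitz, $\kappa=1$, the exponents $0<q\le p<\infty$ are arbitrary, and $\e\in\R^d$ is a unit vector. We give one counterexample for each of the three conditions in Theorem~\ref{T3.1}(a). The letters $m_j$ again denote masses.

\subsection{Thin tails and infinite impulse}
The first example is the classical two-particle one.

\begin{lemma}\label{L6.1}
If $\Phi(\infty)<a<\infty$ and $\mu_0=\frac12(\delta_{(0,a\e)}+\delta_{(0,-a\e)})$, then no Lagrangian solution satisfies $\mathcal V_p(t)\to0$.
\end{lemma}
\begin{proof}
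By \eqref{B-3}, the velocities are bounded on bounded time intervals. So $\bar v_{\mu_t}$ is locally Lipschitz in $x$, and each atom follows a single path. The difference $Y$ of the two positions solves
\[
\ddot Y=-\frac{2\phi(|Y|)}{1+\phi(|Y|)}\,\dot Y .
\]
Thus $Y$ moves outward along a ray, and $|\dot Y|\ge2a-2\Phi(\infty)>0$.
\end{proof}

\begin{lemma}\label{L6.2}
If $\limsup_{r\to\infty}r^{1-p}\phi(r)=\infty$, then some $\mu_0\in\mathcal P_{q,p}$ supported in $\{x=0\}$ has no Lagrangian solution.
\end{lemma}
\begin{proof}
Since $\Phi(r)\ge r\phi(r)$, there are $1\le a_1<a_2<\cdots$ with $\Phi(a_j)\ge4^ja_j^p$. Put mass $m_j:=4^{-j}a_j^{-p}$ at $(0,a_j\e)$, and the remaining mass at $(0,0)$. Then $\mu_0\in\mathcal P_{q,p}$ and $\sum_jm_j\Phi(a_j)=\infty$.

Suppose a solution exists. By \eqref{B-3}, there is $\tau\in(0,1]$ with $|V-v|\le\omega/4$ on $[0,\tau]$. If $v=0$ and $v_\star=a_j\e$, then $\e\cdot(V_\star-V)\ge a_j/2$ on $[0,\tau]$. Concavity of $\Phi$ gives
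\[
\int_0^\tau\phi(|X-X_\star|)|V_\star-V|\di t\ge\Phi\bigl(|X_\star(\tau)-X(\tau)|\bigr)\ge\frac\tau2\,\Phi(a_j).
\]
Integrating over the starred label contradicts the integrability in Definition~\ref{D2.1}(1).
\end{proof}

In this example the relative velocities of the fast atoms lie in a fixed cone around $\e$, so cancellation cannot remove the divergence.

\subsection{Slowly relaxing atoms}
Assume now that
\begin{equation}\label{F-1}
\phi(r)=O(r^{p-1}),\qquad \liminf_{r\to\infty}r^q\phi(r)=0 .
\end{equation}
We construct a sequence of distant atoms, each of which interacts mostly with itself. Countably many satellites were used for lower bounds in the CS model in \cite{Ma}.

Put $\hat p:=\max\{p,\frac12\}$. We speak of Case I if $\liminf_{r\to\infty}r^{\hat p}\phi(r)=0$, and of Case II otherwise. By \eqref{F-1}, $p<\frac12$ falls under Case I. So $\hat p=p$ in Case II.

Let $z_0:=(0,0)$, $z_1:=(0,\e)$ and $m_1:=\frac14$. For $n\ge2$, define recursively
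\begin{gather*}
a_n:=n\,m_{n-1}^{-1/p},\qquad m_n:=n\,\phi(R_n),\\
z_n=(x_n,v_n):=\begin{cases}(0,\,4R_n\e)&\text{in Case I},\\ (4R_n\e,\,a_n\e)&\text{in Case II}.\end{cases}
\end{gather*}
Writing $\omega_n:=\omega(z_n)$, we choose $R_n$ so that
\begin{equation}\label{F-2}
R_n\ge a_n+n|x_{n-1}|,\qquad \omega_n>\omega_{n-1},\qquad m_n\omega_n^{\hat p}\le\exp(-m_{n-1}^{-4}).
\end{equation}
This is possible because, for large $R_n$, the quantity $\omega_n^{\hat p}$ equals $(4R_n)^{\hat p}$ in Case I and $(4R_n)^q$ in Case II. For $n\ge1$, \eqref{F-2} implies
\begin{equation}\label{F-3}
n+1\le m_n^{-1},\qquad \omega_n\le m_n^{-2},\qquad
\sum_{j>n}m_j\omega_j^{\hat p}\le\delta_n:=2\exp(-m_n^{-4}).
\end{equation}
Finally, put $m_0:=1-\sum_{n\ge1}m_n\ge\frac12$, and let $\mu_0$ have mass $m_n$ at $z_n$ for each $n\ge0$. Then $\mu_0\in\mathcal P_{q,p}$.

\begin{lemma}\label{L6.3}
In every Lagrangian solution with this datum, almost all labels starting at $z_n$ follow one path $(X_n,V_n)$. Moreover, $V_n(t)$ is a nonnegative multiple of $\e$.
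\end{lemma}
\begin{proof}
Fix $T$. We use Lemma~\ref{L4.1} with exponent $\min\{\hat p,1\}$, together with \eqref{B-3} and \eqref{F-3}. For $n\ge1$ and a label starting at $z_i$ with $i\le n$, they give
\begin{equation}\label{F-4}
\int_0^T\Es\bigl[\phi(|X-X_\star|)|V_\star-V|\mathbf 1_{\{\omega_\star>\omega_n\}}\bigr]\di t\le C_T\delta_n .
\end{equation}

Consider two paths $(X,V)$ and $(X',V')$ starting at $z_i$, and put $\Delta:=|X-X'|+|V-V'|$. Their normalizing factors are bounded below on $[0,T]$ by \eqref{B-1}, and $|Z-Z'|\le C\Delta$. The contributions of $\{\omega_\star\le\omega_n\}$ to the numerators of their forces differ by at most $C\omega_n\Delta$. With \eqref{F-4}, this gives
\[
\Delta(t)\le C\delta_n+C\int_0^t(\omega_n+|\dot V|)\,\Delta\di s,
\]
where $C$ does not depend on $n$. Hence $\Delta\le Ce^{C\omega_n}\delta_n$, which tends to zero by \eqref{F-3}. This proves the first assertion. In particular, the normalizing factor of atom $i$ satisfies $Z_i\ge m_i$.

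Next, let $\e'$ be a unit vector with $\e'\cdot\e\ge0$, and set $f_n:=\min_{i\le n}\e'\cdot V_i$. Then $f_n(0)=0$. For a minimizing index, the atoms $j\le n$ contribute nonnegatively to the force in the direction $\e'$. So \eqref{F-4} gives
\[
f_n\ge-C_T(n+1)\delta_n/m_n\quad\text{on }[0,T].
\]
Letting $n\to\infty$, we get $\e'\cdot V_i\ge0$ for all $i$ and all such $\e'$. This is the second assertion.
\end{proof}

\begin{lemma}\label{L6.4}
For this datum, there is no Lagrangian solution for which $\mathcal V_p$ decays exponentially.
\end{lemma}
\begin{proof}
Suppose that $\mathcal V_p(t)\le Ce^{-\lambda t}$ with $\lambda>0$. By Lemma~\ref{L6.3}, we may regard $X_n$ and $V_n\ge0$ as scalars. Put $g_n:=V_n-V_0$ and $k_{nj}:=\phi(|X_n-X_j|)/Z_n$. Then
\begin{equation}\label{F-5}
\dot g_n=-g_n+\sum_jm_j(k_{nj}-k_{0j})\,g_j .
\end{equation}
Below, $C$ is independent of $n$ and $t$.

\step{A}{Separation at time one} The decay of $\mathcal V_p$ implies
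\begin{equation}\label{F-6}
|g_j(t)|\le Cm_j^{-1/p}e^{-\lambda t},\qquad j\ge1 .
\end{equation}
Hence, by \eqref{F-2}, for $n\ge2$ and all $t$,
\begin{equation}\label{F-7}
\max_{j<n}|g_j(t)|\le\frac{Ca_n}{n}e^{-\lambda t},\qquad
\max_{j<n}|X_j(t)-X_0(t)|\le\frac{CR_n}n .
\end{equation}
Since all velocities are nonnegative, $\dot V_n\ge-V_n$, and so
\begin{equation}\label{F-8}
V_n(t)\ge e^{-t}|v_n|\ge e^{-t}a_n .
\end{equation}
Also $|x_n|+|v_n|\ge4R_n$, so $X_n(1)\ge4(1-e^{-1})R_n$. For $n\ge n_0$, with $n_0$ large, it follows that
\[
g_n(1)\ge a_n/3,\qquad X_n(1)-X_0(1)\ge2R_n .
\]
The further largeness conditions on $n_0$ below involve only $C$, $\lambda$ and the datum.

\step{B}{Slow relaxation} Let
\[
T_*:=\sup\{T\ge1:\ g_n>0\text{ on }[1,T]\text{ for all }n\ge n_0\}.
\]
Take $n\ge n_0$ and $t\in[1,T_*)$. Then $X_n-X_0\ge2R_n$, so \eqref{F-7} gives $X_n-X_j\ge R_n$ for all $j<n$. Therefore
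\[
Z_n\le m_n+\phi(R_n)+\delta_n\le(1+2/n)\,m_n\le\tfrac12\le Z_0 .
\]
We estimate the sum in \eqref{F-5} in three parts.
\begin{itemize}
\item For $j>n$ we have $X_0<X_n<X_j$. Thus $k_{nj}\ge k_{0j}$, and the term is nonnegative.
\item For $j=n$ we have $m_n(k_{nn}-k_{0n})\ge1-2/n-2m_n\ge1-\lambda/2$.
\item The terms with $j<n$ sum to at least $-2\max_{j<n}|g_j|$.
\end{itemize}
Consequently $\dot g_n\ge-\frac\lambda2g_n-Ca_nn^{-1}e^{-\lambda t}$, which yields
\begin{equation}\label{F-9}
e^{\lambda t/2}g_n(t)\ge\frac{a_n}3-\frac{Ca_n}n\ge\frac{a_n}4 .
\end{equation}

\step{C}{Contradiction} Suppose that $T_*<\infty$. Then $g_n(T_*)>0$ for all $n\ge n_0$, by Step A if $T_*=1$ and by \eqref{F-9} otherwise. By \eqref{F-8}, all but finitely many $g_n$ are positive on $[0,T_*+1]$. The remaining ones with $n\ge n_0$ stay positive slightly beyond $T_*$ by continuity. This contradicts the definition of $T_*$. Hence $T_*=\infty$, and \eqref{F-9} contradicts \eqref{F-6} as $t\to\infty$.
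\end{proof}

\subsection{Proof of Theorem~\ref{T3.1}}
Assume (a). The two bounds in \eqref{C-1} force $p+q\ge1$, and hence $p\ge\frac12$. For $\mu_0\in\mathcal P_{q,p}$, the left-hand side of \eqref{C-2} is $o(R^{-q})$, while $\phi(KR)\ge c(KR)^{-q}$ for large $R$. So Theorem~\ref{T3.2} gives (b). By \eqref{A-5}, (b) implies (c).

Assume (c). Lemma~\ref{L6.1} shows that $\phi$ is fat-tailed, and Lemma~\ref{L6.2} gives the upper bound in \eqref{C-1}. If the lower bound failed, \eqref{F-1} would hold, and Lemma~\ref{L6.4} would contradict (c). This proves (a). \qed

\medskip
Corollary~\ref{C3.1} follows by checking (a) for $\phi(r)=(1+r)^{-\beta}$.

\section{Conclusion}\label{sec:7}

Exponential flocking on a moment class is governed by three conditions on the weight. The fat tail prevents clusters from escaping. The bound $\phi(r)\gtrsim r^{-q}$ prevents distant groups from interacting almost only with themselves. The bound $\phi(r)\lesssim r^{p-1}$ keeps the impulse of the fast particles finite. Each is necessary, and together they are sufficient.

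We have not proved uniqueness outside the setting of Proposition~\ref{P2.1}; the flocking estimates hold for every Lagrangian solution and do not rely on it. We also leave open the optimal value of $\lambda$, the borderline case in which $o$ is replaced by $O$ in \eqref{C-2}, and the rate of alignment, if any, when the lower bound in \eqref{C-1} fails.

\end{document}
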